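\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp constants for increments of parabolic SPDEs]{Sharp constants for the spatio-temporal increments of nonlinear parabolic SPDEs and the open KPZ equation}
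\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the sharp constants for the spatio-temporal increments of nonlinear stochastic heat equations on a bounded interval, under Dirichlet, Neumann or Robin boundary conditions. The constants in the law of the iterated logarithm and in the uniform modulus of continuity are found in closed form, as is the Hausdorff dimension of the fast points. We prove that the small-ball constant exists and equals a universal number $\Lambda$ times $\inf\sigma^6$. This holds in the entire small-ball range, and the coefficients need not be bounded. The same number governs Chung's law, thin tubes around a given function, and small balls for the open KPZ equation. These results answer questions of Hu and Lee. The main tool is a two-sided inequality which compares the probability that a stochastic integral lies in a convex set with a power of the Gaussian measure of that set.
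\end{abstract}
\maketitle

\section{Introduction}

Let $L>0$, and let $u$ be the mild solution, in the sense of Walsh \cite{Walsh}, of
\begin{equation}\label{she}
\partial_t u=\tfrac12\partial_x^2u+b(u)+\sigma(u)\xi\quad\text{on }(0,\infty)\times(0,L),\qquad u(0,\cdot)=u_0 .
\end{equation}
Here $\xi$ is space-time white noise, $b$ and $\sigma$ are globally Lipschitz, and $u_0\in L^2([0,L])$ is non-random. The boundary condition is one of the following:
\begin{itemize}
\item[(D)] $u=0$ at $x=0$ and $x=L$;
\item[(N)] $\partial_xu=0$ at $x=0$ and $x=L$;
\item[(R)] $\partial_xu+\alpha u=0$ at $x=0$ and $\partial_xu+\beta u=0$ at $x=L$, where $\alpha,\beta\in\R$.
\end{itemize}
We write $G$ for the corresponding heat kernel, $G*u_0$ for the solution when $b=\sigma=0$, and $w$ for the Gaussian solution when $b=0$, $\sigma=1$ and $u_0=0$. We call $u_0$ \emph{regular} if it is continuous and, under (D), vanishes at both endpoints. Distances are measured by
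\[
\rho((t,x),(s,y))=\max\{|t-s|^{1/4},|x-y|^{1/2}\},
\]
and $B_\rho(z,r)$ is the closed $\rho$-ball in $[0,\infty)\times[0,L]$. For a function $v$ on a set $B\ni z$, put $\|v\|_{B,z}=\sup_B|v-v(z)|$.

Hu and Lee \cite{HL} proved that the space-time increments of $u$ obey laws of the iterated logarithm (LIL) of Khinchine and Chung type, and have an exact uniform modulus of continuity. Their constants are positive and finite but are not identified. They also bounded small-ball probabilities from both sides, for bounded coefficients and in a logarithmically short range of tolerances. They asked for the constants, for the dimension of the exceptional points, for the existence of a small-ball constant, and for small-ball bounds for the open KPZ equation. We answer these questions for space-time increments.

Two numbers appear in the answers. With $Z$ standard normal, the first is
\[
\kappa=\E|1+Z|=\sqrt{2/(\pi\e)}+\operatorname{erf}(1/\sqrt2)=1.1666\ldots .
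\]
The second is defined in terms of $\cL=\partial_t-\frac12\partial_x^2$ by
\begin{equation}\label{Lambda}
\Lambda=-\lim_{n\to\infty}\frac1{n^2}\log\P\bigl\{\exists v:\ |v|\le1\text{ and }\cL v=\xi\text{ on }(0,n)^2\bigr\}.
\end{equation}
No initial or boundary values are prescribed in \eqref{Lambda}. Lemma \ref{lem:Lambda} shows that the limit exists and that $0<\Lambda<\infty$.

\subsection{Main results}
Unless stated otherwise, the results hold under each of (D), (N) and (R). We begin with the constants in \cite[Theorems 1.1 and 1.9]{HL}.

\begin{theorem}[Laws of the iterated logarithm]\label{th:lil}
Fix $z_0=(t_0,x_0)\in(0,\infty)\times[0,L]$. Almost surely,
\begin{gather*}
\limsup_{z\to z_0}\frac{|u(z)-u(z_0)|}{\rho(z,z_0)\sqrt{\log\log(1/\rho(z,z_0))}}=K_0|\sigma(u(z_0))|,\\
\liminf_{r\to0^+}\frac{(\log\log(1/r))^{1/6}}{r}\,\|u\|_{B_\rho(z_0,r),z_0}=C_2|\sigma(u(z_0))|,
\end{gather*}
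where
\[
(K_0,C_2)=\begin{cases}
\bigl(\sqrt{2\kappa},\,(4\Lambda)^{1/6}\bigr)&\text{if }0<x_0<L,\\
\bigl((32/\pi)^{1/4},\,(2\Lambda)^{1/6}\bigr)&\text{if }x_0\in\{0,L\},\text{ under \textup{(N)} or \textup{(R)}},\\
\bigl(\sqrt2,\,(2\Lambda)^{1/6}\bigr)&\text{if }x_0\in\{0,L\},\text{ under \textup{(D)}}.
\end{cases}
\]
\end{theorem}

For the next two theorems, fix $I=[a,T]\times[c,d]$ with $0<a<T$ and $0\le c<d\le L$, and set
\[
K=\sqrt{12\kappa}\approx3.7416,\qquad\psi(r)=r\sqrt{\log(1/r)}.
\]

\begin{theorem}[Uniform modulus of continuity]\label{th:mc}
Almost surely,
\begin{equation}\label{mc}
\lim_{r\to0^+}\ \sup_{z,z'\in I:\,0<\rho(z,z')\le r}\frac{|u(z')-u(z)|}{\psi(\rho(z,z'))}=K\max_I|\sigma(u)|.
\end{equation}
On the event that $\sigma(u)$ has no zero in $I$, the limit is $K$ a.s.\ when $|\sigma(u(z))|$ is inserted in the denominator.
\end{theorem}

Thus the constant of \cite[Theorem 1.2]{HL} depends neither on $I$ nor on the boundary condition, even though increments are larger at a reflecting boundary. The form \eqref{mc} does not need the hypothesis of that theorem that $\sigma^{-1}\{0\}$ be polar.

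Let $I'=\{z\in I:\sigma(u(z))\neq0\}$. For $\theta>0$, the set of $\theta$-fast points is
\[
F(\theta)=\Bigl\{z\in I':\ \limsup_{z'\to z}\frac{|u(z')-u(z)|}{\psi(\rho(z,z'))}\ge\theta|\sigma(u(z))|\Bigr\}.
\]
Under the polarity hypothesis, $I'=I$ and this is the set studied in \cite{HL}. Let $\dim_{\rm H}$ and $\dim_{\rm H}^\rho$ denote Hausdorff dimension in the Euclidean metric and in $\rho$.

\begin{theorem}[Exceptional increments]\label{th:fast}
Almost surely on $\{I'\ne\varnothing\}$, the following hold for all $\theta>0$. If $\theta>K$, then $F(\theta)$ is empty. If $\theta\le K$, then $F(\theta)$ is a dense $G_\delta$ subset of $I'$, its Euclidean packing and Minkowski dimensions are $2$, and
\begin{equation}\label{dim}
\dim_{\rm H}^\rho F(\theta)=6\Bigl(1-\frac{\theta^2}{K^2}\Bigr),\qquad
\dim_{\rm H}F(\theta)=\min\Bigl\{2-\frac{3\theta^2}{2K^2},\ 3-\frac{3\theta^2}{K^2}\Bigr\}.
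\end{equation}
\end{theorem}

In particular $F(K)\ne\varnothing$. Theorems \ref{th:mc} and \ref{th:fast} settle Questions 1.6 and 1.7 of \cite{HL}. Formulas of the type \eqref{dim} go back to Orey and Taylor \cite{OT}; see \cite{KPX} for a general theory and \cite{HK} for temporal increments of the stochastic heat equation. Exact constants are known for purely temporal or purely spatial increments, by reduction to fractional Brownian motion \cite{FKM,Das,QTWX}. The last of these papers also has one-parameter uniform moduli that are not normalized by $\sigma(u)$. The general space-time results of \cite{LX,LZ,HL2} leave the constants undetermined.

We turn to small balls, under the following non-degeneracy condition:
\begin{equation}\label{H}\tag{H}
\text{either $\sigma$ has no zeros, or $u_0$ is regular and $\sigma\circ u_0$ has no zeros.}
\end{equation}

\begin{theorem}[Small-ball constant]\label{th:sb}
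Assume \eqref{H}. Fix $z_0=(t_0,x_0)\in(0,\infty)\times[0,L]$ and $0<r_0<t_0^{1/4}$. Under \textup{(D)} with $0<x_0<L$, assume also that $r_0^2<x_0\wedge(L-x_0)$. Let $m=\inf_\R|\sigma|$, except that $m=|\sigma(0)|$ under \textup{(D)} with $x_0\in\{0,L\}$. Then
\begin{equation}\label{sb}
\frac{\eps^6}{|B_\rho(z_0,r)|}\log\P\Bigl\{\sup_{z\in B_\rho(z_0,r)}|u(z)-u(z_0)|\le\eps\Bigr\}\longrightarrow-\Lambda m^6
\end{equation}
as $\eps/r\to0$, uniformly in $r\in(0,r_0]$.

If $t_0=0$, $u_0$ is regular and $\sigma\circ u_0$ has no zeros, then \eqref{sb} holds with $m=|\sigma(u_0(x_0))|$, provided that $r\to0$, $\eps/r\to0$ and $\|G*u_0\|_{B_\rho(z_0,r),z_0}=o(\eps)$.
\end{theorem}

For an interior point $z_0$ and any function $\phi$ with $\phi(r)\to\infty$ as $r\to0^+$, we obtain
\[
\lim_{r\to0^+}\frac1{\phi(r)}\log\P\Bigl\{\sup_{z\in B_\rho(z_0,r)}|u(z)-u(z_0)|\le\frac{r}{\phi(r)^{1/6}}\Bigr\}=-4\Lambda\inf_\R\sigma^6 .
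\]
This solves Open Problem 1.10 of \cite{HL}. Both that problem and \cite[Theorem 1.8]{HL} are restricted to $\phi(r)=O(|\log r|)$. The same restriction appears in the work of Khoshnevisan, Kim and Mueller \cite{KKM}, who found the small-ball constant for temporal increments. In \eqref{sb} there is no such restriction, and $r$ may even be fixed.

The next result concerns the whole strip $S_T=[0,T]\times[0,L]$. For $k\in L^2(S_T)$, let $\cG k(t,x)=\int_0^t\int_0^LG_{t-s}(x,y)k(s,y)\,\d y\,\d s$.

\begin{theorem}[Thin tubes]\label{th:tube}
Let $u_0$ be regular, and let $f=G*u_0+\cG k_0$ with $k_0\in L^2(S_T)$. If $\sigma\circ f$ has no zeros in $S_T$, then
\[
\lim_{\eps\to0^+}\eps^6\log\P\Bigl\{\sup_{S_T}|u-f|\le\eps\Bigr\}=-\Lambda\int_0^T\!\!\int_0^L\sigma(f(t,x))^6\,\d x\,\d t .
\]
\end{theorem}

Athreya, Joseph and Mueller \cite{AJM} estimated such probabilities for uniformly elliptic systems on a circle. Their bounds have the matching order $\eps^{-6}$ when the Lipschitz constant of $\sigma$ is small, and do not give a limit.

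The passage from $w$ to $u$ in the last two theorems rests on an inequality, of which the following is a special case.

\begin{theorem}[Gaussian comparison]\label{th:comp}
Suppose that $b=0$ and $0<m\le|\sigma|\le M$. For every closed convex set $\cC\subset C(S_T)$,
\[
\P\{Mw\in\cC\}^{M^2/m^2}\le\P\{u-G*u_0\in\cC\}\le\P\{mw\in\cC\}^{m^2/M^2}.
\]
\end{theorem}

\begin{remark}
The proof uses neither the regularity of $\sigma$ nor the boundary condition, and it applies equally on a circle. Balls in H\"older seminorms are closed and convex. So, for $u_0=0$, the matching bounds that Foondun, Joseph and Kim \cite[Theorem 1.2]{FJK} proved in the Gaussian case extend to all the uniformly elliptic coefficients considered there. This was left open in \cite{FJK}.
\end{remark}

\subsection{The open KPZ equation}
Let $\mu,\nu\in\R$, and consider
\[
\partial_th=\tfrac12\partial_x^2h+\tfrac12(\partial_xh)^2+\xi\ \text{ on }(0,\infty)\times(0,1),\qquad\partial_xh(t,0)=\mu,\quad\partial_xh(t,1)=-\nu,
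\]
with a continuous non-random initial function. Its Hopf--Cole solution is $h=\log u$, where $u$ solves \eqref{she} with $L=1$, $b=0$, $\sigma(u)=u$, $u_0=\e^{h(0,\cdot)}$, and (R) with $\alpha=\frac12-\mu$ and $\beta=\nu-\frac12$. This $u$ is a.s.\ strictly positive \cite[Proposition 2.7]{CS}.

\begin{theorem}\label{th:kpz}
Theorems \ref{th:lil}--\ref{th:fast} hold with $h$ in place of $u$ and $1$ in place of $\sigma(u)$. Moreover, for $z_0=(t_0,x_0)\in(0,\infty)\times[0,1]$ and $0<r_0<t_0^{1/4}$,
\begin{equation}\label{kpz:sb}
\log\P\Bigl\{\sup_{z\in B_\rho(z_0,r)}|h(z)-h(z_0)|\le\eps\Bigr\}\sim-\Lambda\,\frac{|B_\rho(z_0,r)|}{\eps^6}
\end{equation}
as $\eps/r\to0$, uniformly in $r\in(0,r_0]$.
\end{theorem}

This solves the spatio-temporal part of \cite[Open Problem 1.16]{HL}, with the exact constant. We do not treat the purely temporal and purely spatial parts of that problem, nor the constants in Theorems \ref{th:lil} and \ref{th:mc} at time zero. We have no closed form for $\Lambda$.

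\subsection{Proof ideas and contributions}
Theorems \ref{th:lil}--\ref{th:fast} reduce to the Gaussian field $w$ by local linearization, as in \cite{FKM,HL}. For $w$, we compute the variance of small increments exactly, up to the boundary. In the interior it is that of the pinned string of Mueller and Tribe \cite{MT}. Localization of the noise \cite{FKM} supplies the independence needed in the classical arguments of \cite{OT,KPX}.

Subadditivity and correlation inequalities have long been used to produce Gaussian small-ball constants \cite{LL,Shao}. Here we apply them to the event in \eqref{Lambda}, which involves only the noise inside a rectangle. This event forgets a solution of the homogeneous heat equation, and we restore that solution by a covering argument in the spirit of Kuelbs and Li \cite{KL}.

Linearization cannot give Theorem \ref{th:sb} in the whole range, because a small linearization error can fail to occur with a probability far larger than that of the small ball. We use Theorem \ref{th:mart} instead. Its proof applies It\^o's formula to a \emph{power} of a log-concave solution of the backward heat equation. The corresponding argument for convex functions, without a power, is due to Hajek \cite{Hajek}; see also \cite[Section 3]{BK}. Powers of Gaussian kernels are also familiar barriers for parabolic equations in non-divergence form. The exponents in our inequality tend to $1$ with the ellipticity ratio. Since $\sigma(u)$ is nearly constant on a small ball, nothing is lost in the limit.

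\subsection{An outline of the paper}
Section \ref{s:pre} lists the known results that we use. Section \ref{s:w} treats the Gaussian field $w$. Section \ref{s:comp} contains the comparison inequality and the linearization. Theorems \ref{th:lil}--\ref{th:comp} are proved in Section \ref{s:pf}, and Theorem \ref{th:kpz} in Section \ref{s:kpz}.

\subsection{Notations}
Rectangles have sides parallel to the axes, with the time side listed first. The area of $R$ is $|R|$ and its interior is $R^\circ$. We write $\osc_Sv=\sup_Sv-\inf_Sv$, and $\|X\|_p$ for the $L^p(\P)$-norm. The relation $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. Constants may depend on the equation and on fixed time parameters such as $a$ and $T$. The filtration of $\xi$ is $(\mathscr F_t)$, and $L_0>0$ is a Lipschitz constant for both $b$ and $\sigma$.

\section{Preliminaries}\label{s:pre}

By \cite[Lemma 2.1]{HL}, $G_t(x,y)=\sum_n\e^{-\lambda_nt}e_n(x)e_n(y)$, where $(e_n)$ is an orthonormal basis, $|e_n|\lesssim1$, $|e_n'|\lesssim n$, and $\lambda_n\asymp n^2$ for large $n$. Under (R), the same lemma gives an integer $n_1$ such that, with $\omega_n=\pi(n+n_1)/L$,
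\begin{equation}\label{robin}
\begin{gathered}
\lambda_n=\tfrac12\omega_n^2+O(1),\qquad e_n(x)=\sqrt{2/L}\cos(\omega_nx)+d_n(x),\\
|d_n|\lesssim n^{-1},\qquad|d_n'|\lesssim1.
\end{gathered}
\end{equation}
In all cases, Parseval's identity gives for $0<t\le T$
\begin{equation}\label{G:L2}
\|G_t(x,\cdot)\|_{L^2}^2\lesssim t^{-1/2},\quad\|\partial_xG_t(x,\cdot)\|_{L^2}^2\lesssim t^{-3/2},\quad\|\partial_tG_t(x,\cdot)\|_{L^2}^2\lesssim t^{-5/2}.
\end{equation}
For $z=(t,x)$, let $\Gamma_z(s,y)=G_{t-s}(x,y)\1_{\{s<t\}}$. By \cite[Lemmas 2.2 and 3.4]{HL}, on $S_T$ we have
\begin{equation}\label{G:bd}
|G_t(x,y)|\lesssim t|x-y|^{-3},\qquad\|\Gamma_z-\Gamma_{z'}\|_{L^2(S_T)}\lesssim\rho(z,z').
\end{equation}
For bounded predictable $g$, let $w_g$ be the continuous version of $z\mapsto\int\Gamma_zg\,\d\xi$; thus $w=w_1$. As distributions on $(0,T)\times(0,L)$, we have $\cL w_g=g\xi$ and $\cL u=\sigma(u)\xi+b(u)$. We use the Markov property of $u$ freely, and the fact that $u(t,\cdot)$ is regular for $t>0$.

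Let $Y$ be a centered Gaussian sequence, and let $\cC,\cC'\subset\R^\N$ be closed, convex and symmetric. A continuous field is regarded as a sequence through its values on a countable dense set.
\begin{itemize}
\item[(G1)] (Anderson \cite{And}.) $\P\{Y\in\cC+y\}\le\P\{Y\in\cC\}$ for all $y$. Consequently, decreasing the covariance of $Y$ can only increase $\P\{Y\in\cC\}$.
\item[(G2)] (Royen \cite{Roy}.) $\P\{Y\in\cC\cap\cC'\}\ge\P\{Y\in\cC\}\P\{Y\in\cC'\}$.
\item[(G3)] (Dudley, see \cite{AT}; Talagrand \cite[Lemma 2.2]{Tal}.) Let $X$ be a continuous centered Gaussian field on $S\subset B_\rho(z,r)$ with $\|X(z')-X(z'')\|_2\le A(\rho(z',z'')\wedge\eta r)$, where $0<\eta\le1$. There is $C=C(A)$ such that, for $0<\eps\le r$,
\[
\E\osc_SX\le Cr\eta\sqrt{\log(\e/\eta)},\qquad\P\{\osc_SX\le\eps\}\ge\e^{-C(r/\eps)^6}.
\]
\item[(G4)] (Borell, see \cite{AT}.) If $\sup_iY_i<\infty$ a.s.\ and $\sup_i\Var Y_i\le v$, then $\P\{\sup_iY_i>\E\sup_iY_i+y\}\le\e^{-y^2/(2v)}$ for $y\ge0$.
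\end{itemize}

\section{The Gaussian case}\label{s:w}

\subsection{Basic estimates}
Let $p_s$ be the $N(0,s)$ density, and put
\[
V(\tau,y)=\E|y+\sqrt\tau Z|,\qquad U(\tau,y)=V(\tau,y)-|y|=\int_0^\tau p_s(y)\,\d s .
\]
For $z=(t,x)$ and $z'=(t',x')$, write $\tau=|t-t'|$, $\rho=\rho(z,z')$ and $\ell=\min\{x+x',2L-x-x'\}$. Let $\iota=-1$ under (D), and $\iota=1$ under (N) or (R).

\begin{lemma}\label{lem:var}
For $0<a<T$, uniformly in $z,z'\in[a,T]\times[0,L]$,
\[
\Var(w(z)-w(z'))=V(\tau,x-x')+\iota\,U(\tau,\ell)+O(\rho^3).
\]
\end{lemma}

\begin{proof}
Let $H(t,x,y)=\int_0^tG_s(x,y)\,\d s$. The semigroup property shows that the variance equals
\begin{equation}\label{var:H}
H(\tau,x,x')+\tfrac12\bigl[H(2t,x,x)+H(2t',x',x')-2H(t+t',x,x')\bigr].
\end{equation}
Under (D) or (N), the method of images gives
\[
H(t,x,y)=U(t,x-y)+\iota U(t,x+y)+\iota U(t,2L-x-y)+H_0(t,x,y),
\]
where $H_0$ is smooth on $[0,2T]\times[0,L]^2$ and vanishes at $t=0$. So the first term of \eqref{var:H} is $U(\tau,x-x')+\iota U(\tau,\ell)+O(\tau)$. For $t\ge2a$, the function $H(t,x,y)+|x-y|$ is smooth, and it is symmetric in $(x,y)$. So the second term is $|x-x'|+O(\tau^2+|x-x'|^2)$. This proves the lemma under (D) and (N).

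Under (R), write $w(t,x)=\sum_ne_n(x)A_n(t)$, where $A_n(t)=\int_0^t\e^{-\lambda_n(t-s)}\d B_n(s)$ and the $B_n$ are independent Brownian motions. Define $\tilde w$ and $\tilde A_n$ in the same way, with $\sqrt{2/L}\cos(\omega_nx)$ and $\omega_n^2/2$ in place of $e_n(x)$ and $\lambda_n$. Up to finitely many terms, each with increments $O(\rho^2)$ in $L^2(\P)$, the field $\tilde w$ is the Neumann solution.

We have $\|A_n(t)\|_2\lesssim n^{-1}$ and $\|A_n(t)-A_n(t')\|_2\lesssim\sqrt\tau$. The difference $D_n=A_n-\tilde A_n$ solves $D_n'=-\frac12\omega_n^2D_n+(\frac12\omega_n^2-\lambda_n)A_n$. Hence $\|D_n(t)\|_2\lesssim n^{-3}$ and $\|D_n'(t)\|_2\lesssim n^{-1}$. By \eqref{robin}, the $n$th term of $w-\tilde w$ has increments $O(\rho^2/n)$ in $L^2(\P)$. These terms are independent, so $w-\tilde w$ has increments $O(\rho^2)$. The variance therefore differs from the Neumann variance by $O(\rho^3)$.
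\end{proof}

Put $\kappa'=2\sqrt{2/\pi}=1.5957\ldots$. We shall use the bounds
\begin{equation}\label{V:bd}
\begin{gathered}
V(\tau,x-x')\le\kappa\rho^2,\qquad U(\tau,\ell)\le\rho^2U(1,\ell/\rho^2),\\
V(\tau,x-x')+U(\tau,\ell)\le\kappa'\rho^2 .
\end{gathered}
\end{equation}
The first two follow from scaling and monotonicity. For the third, scale to $\rho=1$ and note that $y=|x-x'|\le\ell\wedge1$. The left side is then at most $2V(1,y)-y$. This is convex in $y$, so it is at most $\max\{\kappa',2\kappa-1\}=\kappa'$. The first bound is attained when $\tau=\rho^4$ and $|x-x'|=\rho^2$, and the third when $x=x'\in\{0,L\}$. Note also that $U(1,y)\to0$ as $y\to\infty$.

For $z=(t,x)$, define the window $W(z,r,M)=[t-Mr^4,t+Mr^4]\times[x-Mr^2,x+Mr^2]$.

\begin{lemma}\label{lem:loc}
If $z,z'\in S_T$, $\rho(z,z')\le r$ and $M\ge4$, then $\Phi=\Gamma_{z'}-\Gamma_z$ satisfies
\[
\iint_{S_T\setminus W(z,r,M)}\Phi^2\lesssim M^{-1/2}r^2 .
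\]
\end{lemma}

\begin{proof}
For $s\le t-Mr^4$, \eqref{G:L2} gives $\|\Phi(s,\cdot)\|_{L^2}^2\lesssim r^4(t-s)^{-3/2}+r^8(t-s)^{-5/2}$. The integral of this over such $s$ is $O(M^{-1/2}r^2)$. By \eqref{G:bd}, the region $s>t-Mr^4$, $|y-x|>Mr^2$ contributes $O((Mr^4)^3(Mr^2)^{-5})=O(M^{-2}r^2)$. Finally, $\Phi=0$ for $s>t+r^4$.
\end{proof}

Let $\Pi$ be a set of pairs $(z',z'')$ in $B_\rho(z,2r)\cap S_T$ with $\rho(z',z'')\ge r/2$ and $\Var(w(z')-w(z''))\le v\rho(z',z'')^2$. By (G3) and (G4), there is $C$, independent of $z$, $r$ and $\Pi$, such that
\begin{equation}\label{tail}
\P\Bigl\{\sup_\Pi\frac{|w(z')-w(z'')|}{\rho(z',z'')}>y\Bigr\}\le\e^{-(y-C)^2/(2v)}\qquad\text{for }y\ge C.
\end{equation}

\subsection{The small-ball constant}
For an open rectangle $R\subset\R^2$, let $\cK(R,\eps)$ be the set of distributions $\cL v$ on $R$ with $\|v\|_{L^\infty(R)}\le\eps$. Let $\cL^*=-\partial_t-\frac12\partial_x^2$. By the Hahn--Banach theorem, $\zeta\in\cK(R,\eps)$ if and only if
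\begin{equation}\label{dual}
|\zeta(\phi)|\le\eps\|\cL^*\phi\|_{L^1}\qquad\text{for all }\phi\in C_c^\infty(R).
\end{equation}
It suffices to check \eqref{dual} on a countable dense family of test functions. We may therefore regard $\cK(R,\eps)$ as a closed convex symmetric subset of $\R^\N$. With $\xi$ a white noise on the plane, define
\[
\Psi(R,\eps)=-\log\P\{\xi\in\cK(R,\eps)\},\qquad\Lambda=\sup_R\Psi(R,1)/|R|.
\]
The next lemma shows that this agrees with \eqref{Lambda}.

\begin{lemma}\label{lem:Lambda}
We have $0<\Lambda<\infty$ and $\Psi(R,\eps)\le\Lambda|R|\eps^{-6}$. If $R$ has sides $l_1,l_2$, then $\Psi(R,\eps)\sim\Lambda|R|\eps^{-6}$ as $l_1\eps^{-4}$ and $l_2\eps^{-2}$ both tend to infinity.
\end{lemma}

\begin{proof}
The function $\Psi$ is translation invariant. The rescaling $v\mapsto\eps^{-1}v(\eps^4t,\eps^2x)$ preserves the law of the noise, so $\Psi(R,\eps)=\Psi(\tilde R,1)$, where $\tilde R$ has sides $l_1\eps^{-4},l_2\eps^{-2}$. This gives the inequality.

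If $R_1,\dots,R_n\subset R$ are disjoint, then independence gives $\Psi(R,1)\ge\sum_j\Psi(R_j,1)$. Pack a large rectangle with translates of a fixed one. It follows that $\Psi(R,1)/|R|\to\Lambda\in[0,\infty]$ as both sides of $R$ grow.

A single nonzero test function in \eqref{dual} shows that $\Lambda>0$. For $R=(0,1)\times(0,L)$, the event $\{\osc_Rw\le\eps\}$ implies $\xi\in\cK(R,\eps)$. Hence $\Psi(R,\eps)\lesssim\eps^{-6}$ by (G3), and $\Lambda<\infty$.
\end{proof}

Call a sequence $(R_n,\eps_n)$ \emph{admissible} if the $R_n\subset S_T$ are closed rectangles with sides $\asymp r_n^4$ and $\asymp r_n^2$, and $\eps_n/r_n\to0$. We drop the index $n$ and write
\[
N=|R|\eps^{-6}\asymp(r/\eps)^6\to\infty .
\]

\begin{proposition}\label{pr:w:sb}
Let $(R,\eps)$ be admissible, and let $z\in R$. Let $\gamma$ be a uniformly bounded sequence of non-random functions on $S_T$, with $|\gamma|\le\bar\gamma$ on $R$ for a constant $\bar\gamma>0$. Then
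\[
-\log\P\{\|w_\gamma\|_{R,z}\le\eps\}\le(\Lambda\bar\gamma^6+o(1))N.
\]
Moreover, $-\log\P\{\|w\|_{R,z}\le\eps\}\sim\Lambda N$.
\end{proposition}

\begin{proof}
The event $\{\|w\|_{R,z}\le\eps\}$ implies $\xi\in\cK(R^\circ,\eps)$. So the second assertion follows from the first and Lemma \ref{lem:Lambda}. To prove the first, put $X=w_\gamma-w_\gamma(z)$ and fix $\delta\in(0,\frac14)$. Let $R_\delta$ be the rectangle concentric with $R$ whose sides are shorter by the factor $1-2\delta$.

\emph{The inner rectangle.} By (G3), there is $C_1$ with $\P\{\sup_R|X|\le C_1r\}\ge\frac12$. By (G1), (G2) and Lemma \ref{lem:Lambda}, the event
\[
A=\{\gamma\xi\in\cK(R^\circ,\eps)\}\cap\{\sup\nolimits_R|X|\le C_1r\}
\]
has probability at least $\frac12\exp(-\Lambda\bar\gamma^6N)$. On $A$ we can write $X=v+H$ in $R^\circ$, where $|v|\le\eps$, $\cL H=0$ and $|H|\lesssim r$.

Interior estimates for the heat equation give $|\partial_xH|\le C_\delta r^{-1}$ and $|\partial_tH|\le C_\delta r^{-3}$ on $R_\delta$. After $R_\delta$ is mapped affinely onto the unit square, $H/r$ is thus bounded and Lipschitz, with constants depending only on $\delta$. Such functions can be approximated within $\delta\eps/r$ by rounding their values on a grid of $O((r/\eps)^2)$ points. So there are $\exp(O(N^{1/3}\log N))=\e^{o(N)}$ non-random functions $H_j$ such that
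\[
A\subset\bigcup_j\bigl\{\sup\nolimits_{R_\delta}|X-H_j|\le(1+\delta)\eps\bigr\}.
\]
By (G1), it follows that
\[
\P\{\sup\nolimits_{R_\delta}|X|\le(1+\delta)\eps\}\ge\exp(-\Lambda\bar\gamma^6N-o(N)).
\]

\emph{The frame.} Cover $R\setminus R_\delta$ by $O(\delta^{-2})$ sets $B_i=R\cap B_\rho(z_i,\sqrt\delta\,r)$ with $z_i\in R$. By (G3), $\P\{\osc_{B_i}X\le\eps/2\}\ge\exp(-C\delta^3N)$ for large $n$. Also $\P\{|X(z_i)|\le\eps/2\}\gtrsim\eps/r$. All these events are convex and symmetric, so (G2) yields
\[
-\log\P\{\sup\nolimits_R|X|\le(1+\delta)\eps\}\le(\Lambda\bar\gamma^6+C\delta+o(1))N,
\]
where $C$ does not depend on $\delta$. Replace $\eps$ by $\eps/(1+\delta)$ and let $\delta\to0$.
\end{proof}

\subsection{Spatio-temporal increments}

\begin{proposition}\label{pr:w:lil}
Theorem \ref{th:lil} holds for $w$.
\end{proposition}

\begin{proof}
Let $v_0=K_0^2/2$, so that $v_0$ is $\kappa$, $\kappa'$ or $1$ in the three cases. If $x_0\in\{0,L\}$, then $\ell=|x-x_0|$, so $V-U=|x-x_0|$. Hence Lemma \ref{lem:var} and \eqref{V:bd} give, in all three cases,
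\[
\max_{z:\,\rho(z,z_0)=r}\Var(w(z)-w(z_0))\sim v_0r^2\qquad\text{as }r\to0.
\]
Let $B(r)=B_\rho(z_0,r)$. For small $r$ we have $\Lambda|B(r)|=C_2^6r^6$. By Proposition \ref{pr:w:sb}, for each $c>0$,
\begin{equation}\label{chung:p}
\P\bigl\{\|w\|_{B(r),z_0}\le cr(\log\log(1/r))^{-1/6}\bigr\}=(\log(1/r))^{-(C_2/c)^6+o(1)}.
\end{equation}

Fix $\delta\in(0,1)$. Apply \eqref{tail} with $r=2^{-n}$ and $y=\sqrt{(2v_0+\delta)\log n}$ to the pairs $(z,z_0)$ with $r/2\le\rho(z,z_0)\le r$. The probabilities are summable, so the $\limsup$ is at most $K_0$. For $c<C_2$, \eqref{chung:p} is summable along $r=(1-\delta)^n$. By monotonicity in $r$, the $\liminf$ is at least $(1-\delta)c$, and hence at least $C_2$.

For the opposite inequalities, put $r_n=\exp(-n^{1+\delta})$ and $s_n=\sqrt{r_{n-1}r_n}$. Let $g_n$ be the indicator of $\{(s,y):s_{n+1}^4<|s-t_0|\le s_n^4\}$. The fields $X_n=w_{g_n}$ are independent. Both $r_n/s_n$ and $s_{n+1}/r_n$ are at most $\eta_n=\exp(-\frac12(n-1)^\delta)$. Use Lemma \ref{lem:loc} with $M=(s_n/r_n)^4$ for the noise at times $|s-t_0|>s_n^4$, and \eqref{G:L2} for the noise at times $|s-t_0|\le s_{n+1}^4$. This shows that the increments of $w-X_n$ on $B(r_n)$ are $O(\eta_nr_n)$ in $L^2(\P)$. By (G3) and Markov's inequality,
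\begin{equation}\label{rest}
\osc_{B(r_n)}(w-X_n)=o(r_n/\log n)\quad\text{a.s.}
\end{equation}

Choose $z_n$ with $\rho(z_n,z_0)=r_n$ and $\Var(w(z_n)-w(z_0))\sim v_0r_n^2$. The variables $X_n(z_n)-X_n(z_0)$ are independent and have variances $\sim v_0r_n^2$. So they exceed $r_n\sqrt{2v_0(1-\delta)\log n}$ infinitely often. Next, let $c^6>(1+\delta)C_2^6$. By (G1) and \eqref{chung:p}, the independent events
\[
\{\|X_n\|_{B(r_n),z_0}\le cr_n(\log\log(1/r_n))^{-1/6}\}
\]
have non-summable probabilities, so infinitely many occur. Now use \eqref{rest} and $\log\log(1/r_n)=(1+\delta)\log n$, and let $\delta\to0$.
\end{proof}

Define $\Theta(z)=\limsup_{z'\to z}|w(z')-w(z)|/\psi(\rho(z,z'))$.

\begin{proposition}\label{pr:w:mc}
Almost surely, the following hold for every non-degenerate compact rectangle $J\subset(0,\infty)\times[0,L]$:
\begin{enumerate}
\item $\lim_{r\to0^+}\sup_{z,z'\in J:\,0<\rho(z,z')\le r}|w(z')-w(z)|/\psi(\rho(z,z'))=K$, and $\Theta\le K$ on $J$;
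\item for $0<\theta\le K$, the set $\{z\in J:\Theta(z)\ge\theta\}$ is a dense $G_\delta$ subset of $J$, with Hausdorff dimensions given by \eqref{dim}.
\end{enumerate}
\end{proposition}

\begin{proof}
By monotonicity, it suffices to consider countably many $J$ and $\theta$. Throughout, $r=2^{-n}$. A dyadic rectangle is a product of two closed dyadic intervals.

\emph{Step 1: upper bounds.} Let $J=[a,T]\times[0,L]$, and cover it by $O(r^{-6})$ cells with sides $r^4,r^2$. Call a cell $\theta$-fast if it contains a point $z\in J$ such that $|w(z')-w(z)|>\theta\psi(\rho(z,z'))$ for some $z'$ with $r/2\le\rho(z,z')\le r$.

Given $\delta>0$, choose $M$ with $U(1,M)<\delta$. By Lemma \ref{lem:var} and \eqref{V:bd}, for large $n$ we may use \eqref{tail} with $v=\kappa+2\delta$ for cells at distance at least $Mr^2$ from $\{x=0\}\cup\{x=L\}$. For the remaining $O(r^{-4})$ cells we may use $v=\kappa'+\delta$. Put $p=\theta^2/K^2$. Then $\theta^2/(2\kappa)=6p$. Also $\theta^2/(2\kappa')\ge4p$, because
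\[
8\kappa'<12.8<13.9<12\kappa .
\]
Since $\delta$ is arbitrary, the expected number of $\theta$-fast cells is at most
\begin{equation}\label{count}
r^{-6(1-p)-o(1)}+r^{-4(1-p)-o(1)}.
\end{equation}
If $\theta>K$, this is summable in $n$, which proves the upper bounds in (1).

If $\theta\le K$, the first term of \eqref{count} dominates. A point with $\Theta\ge\theta$ lies in infinitely many $\theta'$-fast cells, for every $\theta'<\theta$. A cell has $\rho$-diameter $r$. It can be covered by one square of side $r^2$, or by $r^{-2}$ squares of side $r^4$. These three coverings bound the dimensions by $6(1-p)$, $3(1-p)$ and $(6(1-p)+2)/4$, respectively. These are the upper bounds in \eqref{dim}.

\emph{Step 2: large increments are evenly spread.} Let $J\subset(0,\infty)\times(0,L)$ be a dyadic rectangle, let $\theta<K$, and now fix any $p\in(\theta^2/K^2,1)$. Put $\Delta_r(z)=w(z+(r^4,r^2))-w(z)$. We claim that there is $j\in\N$ for which the following holds a.s.\ for all large $n$:
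\begin{itemize}
\item[($*$)] Every dyadic rectangle $Q\subset J$ with sides at least $r^4,r^2$ and area at least $r^{6(1-p)}$ contains a dyadic rectangle with sides $2^{-4j}r^4,2^{-2j}r^2$ on which $|\Delta_r|>\theta\psi(r)$.
\end{itemize}
Choose $\delta\in(0,1)$ with $(\theta+2\delta)^2<12p(\kappa-\delta)$. Split $\Delta_r(z)=\Delta'(z)+\Delta''(z)$, where $\Delta'(z)$ is the contribution of the noise in $W(z,r,M)$. By Lemmas \ref{lem:var} and \ref{lem:loc}, we can fix $M$ so that, for large $n$ and all $z\in J$,
\[
\Var\Delta''(z)\le\delta^2r^2/14,\qquad\Var\Delta'(z)\ge(\kappa-\delta)r^2 .
\]
Then $\P\{|\Delta''(z)|>\delta\psi(r)\}\le2r^7$. Hence, a.s.\ for large $n$, $|\Delta''|\le\delta\psi(r)$ at all points of $J$ in the grid $r^4\Z\times r^2\Z$.

A rectangle $Q$ as in ($*$) is a union of at least $r^{-6p}$ grid cells. Among their lower left corners, at least $c_Mr^{-6p}$ have pairwise disjoint windows, and the corresponding variables $\Delta'$ are independent. Each satisfies $|\Delta'|>(\theta+2\delta)\psi(r)$ with probability at least $r^{6p-2c}$, for some $c>0$ and all large $n$. So the probability that none does is at most $\exp(-r^{-c})$ for large $n$. There are $O(r^{-6})$ choices of $Q$. Therefore, a.s.\ for large $n$, every $Q$ has such a corner $z$ with $|\Delta_r(z)|>(\theta+\delta)\psi(r)$.

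By Step 1, $\Delta_r$ varies by at most $2(K+1)\psi(2^{-j}r)$ on $B_\rho(z,2^{-j}r)$, for large $n$. This is less than $\delta\psi(r)$ for a suitable fixed $j$, which proves ($*$).

Every rectangle contains such a $J$ in its interior, so (1) follows. The set in (2) is the intersection over large $i\in\N$ of the relatively open sets
\[
\bigl\{z\in J:\ |w(z')-w(z)|>(\theta-1/i)\psi(\rho(z,z'))\text{ for some $z'$ with }0<\rho(z,z')<1/i\bigr\}.
\]
For $\theta\le K$ these are dense by (1), so Baire's theorem applies.

\emph{Step 3: lower bounds for the dimensions.} Keep $J,\theta,p$ as in Step 2. Choose $s_1,s_2\in(0,1]$ with $4s_1+2s_2=6(1-p)$. We construct nested sets $J=E_0\supset E_1\supset\cdots$, each a finite union of congruent dyadic rectangles.

Given $E_{k-1}$, choose a very small $r=r_k$. Cut $E_{k-1}$ into dyadic blocks with sides $l_1\in[r^{4s_1},2r^{4s_1})$ and $l_2\in[r^{2s_2},2r^{2s_2})$. Select in each block one rectangle provided by ($*$), and let $E_k$ be their union. Put $\beta_k=l_1\vee l_2$. We take $r_k$ so small that $\beta_k<\beta_{k-1}/2$ and $\beta_k^{1/k}\le|E_{k-1}|$. On $\bigcap_kE_k$ we have $\Theta\ge\theta$.

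Let $\mathfrak m_k$ be the uniform probability measure on $E_k$. Then $\mathfrak m_k$ arises from $\mathfrak m_{k-1}$ by moving mass within the blocks of stage $k$. So $\mathfrak m_k$ converges weakly to a probability measure $\mathfrak m$ on $\bigcap_kE_k$. A rectangle $Q$ with sides $d_1,d_2\le1$ meets at most $(2+d_1/l_1)(2+d_2/l_2)$ blocks of stage $k$, each of mass $l_1l_2/|E_{k-1}|$. Hence
\[
\mathfrak m_k(Q)\lesssim\frac{(l_1+d_1)(1\wedge d_1r^{-4})\,(l_2+d_2)(1\wedge d_2r^{-2})}{|E_{k-1}|}\lesssim\frac{d_1^{s_1}d_2^{s_2}}{|E_{k-1}|},
\]
with constants independent of $k$. Suppose that $d_1\le d_2\le\frac13$ and $\beta_{k+1}\le d_1<\beta_k$. If $3Q$ is the concentric triple of $Q$, then
\[
\mathfrak m(Q)\le\mathfrak m_k(3Q)\lesssim d_1^{s_1-1/k}d_2^{s_2}.
\]
Apply this to $\rho$-balls and to squares. The mass distribution principle gives
\[
\dim_{\rm H}^\rho\textstyle\bigcap_kE_k\ge4s_1+2s_2=6(1-p),\qquad\dim_{\rm H}\bigcap_kE_k\ge s_1+s_2 .
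\]
The supremum of $s_1+s_2$ over the permitted pairs is $\min\{2-\frac32p,\,3-3p\}$. Let $p\downarrow\theta^2/K^2$. For $\theta=K$, both dimensions vanish by Step 1.
\end{proof}

\section{Comparison and linearization}\label{s:comp}

\subsection{A comparison inequality}
For an event $A$, put $\cI(A)=\sqrt{-\log\P(A)}\in[0,\infty]$.

\begin{theorem}\label{th:mart}
Let $\phi_1,\phi_2,\ldots\in L^2(S_T)$, and let $\cC\subset\R^\N$ be closed and convex. Let $\gamma\ge0$ be bounded and non-random, and let $q\ge1$. Let $g$ and $k$ be predictable, with $\iint k^2\le D^2$ a.s.\ for a constant $D\ge0$. Put
\[
X_i=\int\phi_ig\,\d\xi+\iint\phi_igk,\qquad Y_i=\int\phi_i\gamma\,\d\xi .
\]
\begin{enumerate}
\item If $\gamma/q\le|g|\le\gamma$, then $\cI\{X\in\cC\}\le q\,\cI\{Y\in\cC\}+D$.
\item If $\gamma\le|g|\le q\gamma$, then $\cI\{X\in\cC\}\ge q^{-1}\cI\{Y\in\cC\}-D$.
\end{enumerate}
\end{theorem}

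\begin{proof}
Suppose first that $k=0$ and $D=0$. The set $\cC$ is the decreasing intersection of the cylinders over the closures of its finite-dimensional projections. So we may assume that $\phi=(\phi_1,\dots,\phi_d)$ and that $\cC\subset\R^d$ is nonempty. Let $X(s)$ and $Y(s)$ be the integrals up to time $s$. These are continuous martingales, and their quadratic variation matrices have the densities
\[
a(s)=\int_0^Lg^2\phi\phi^{\mathsf T}\,\d y,\qquad A(s)=\int_0^L\gamma^2\phi\phi^{\mathsf T}\,\d y .
\]
Let $F_n$ be the convolution of $\exp(-n\operatorname{dist}(\cdot,\cC))$ with the $N(0,n^{-4}\mathrm{Id})$ density. Then $0<F_n\le1$ and $F_n\to\1_\cC$ pointwise. Define
\[
H(s,x)=\E F_n(x+Y(T)-Y(s)).
\]
This is a smooth positive function of $x$ and of the non-random matrix $\int_s^TA$, and $\partial_sH=-\frac12\tr(A\nabla^2H)$ for a.e.\ $s$. Convolution preserves log-concavity \cite{Pre}, so $\varphi=\log H$ is concave in $x$.

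We have $\nabla^2H=H(\nabla^2\varphi+\nabla\varphi\nabla\varphi^{\mathsf T})$. By It\^o's formula, for $p>0$ the drift of $H(s,X(s))^p$ is
\begin{equation}\label{drift}
\frac p2H^p\Bigl[\tr\bigl((a-A)\nabla^2\varphi\bigr)+\nabla\varphi^{\mathsf T}(pa-A)\nabla\varphi\Bigr].
\end{equation}
In case (1), take $p=q^2$. Then $a\le A\le pa$ as quadratic forms, so both terms in \eqref{drift} are nonnegative. The process is bounded, so it is a submartingale, and $\E[F_n(X)^p]\ge(\E F_n(Y))^p$. In case (2), take $p=q^{-2}$. Then $pa\le A\le a$, both terms are nonpositive, and the reverse inequality holds. Letting $n\to\infty$ proves the theorem for $k=0$.

In general, let $\d\mathrm Q/\d\P=\exp(-\int k\,\d\xi-\frac12\iint k^2)$. By Girsanov's theorem, $\xi+k$ is an $(\mathscr F_t)$-white noise under $\mathrm Q$. The first part of the proof therefore applies to the law of $X$ under $\mathrm Q$. For any event $E$ and $s>1$, H\"older's inequality gives
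\[
\mathrm Q(E)\le\P(E)^{1-1/s}\,\e^{(s-1)D^2/2},
\]
and the same holds with $\P$ and $\mathrm Q$ interchanged. Optimizing in $s$ shows that $\sqrt{-\log\P(E)}$ and $\sqrt{-\log\mathrm Q(E)}$ differ by at most $D/\sqrt2$.
\end{proof}

\subsection{Upper and lower bounds for confinement}
In the next lemma, membership in $\cK$ means that \eqref{dual} holds on the chosen countable family of test functions.

\begin{lemma}\label{lem:upper}
Let $R_1,\dots,R_l\subset S_T$ be disjoint open rectangles, and let $\gamma_1,\dots,\gamma_l>0$. Let $g$ and $k$ be predictable, with $\gamma_j\le|g|\le q\gamma_j$ on $R_j$ and $\iint k^2\le D^2$. For every non-random distribution $\zeta$,
\[
\cI\{g(\xi+k)+\zeta\in\cK(R_j,\eps)\text{ for all }j\}\ge q^{-1}\Bigl(\sum_j\Psi(R_j,\eps/\gamma_j)\Bigr)^{1/2}-D.
\]
\end{lemma}

\begin{proof}
We may set $g=0$ outside the rectangles. Apply Theorem \ref{th:mart}(2) with $\gamma=\sum_j\gamma_j\1_{R_j}$, taking the test functions as the $\phi_i$. In the resulting Gaussian probability, remove $\zeta$ by (G1) and use the independence of the noise in the $R_j$.
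\end{proof}

\begin{lemma}\label{lem:lower}
Let $u_0$ be regular, and let $f=G*u_0+\cG k_0$ with $k_0\in L^2(S_T)$. Suppose that $|\sigma(f)|\ge c$ and $|f|\le1/c$ on $S_T$, where $c>0$. For $0<\eta<c/L_0$, put
\[
\gamma=|\sigma(f)|+L_0\eta,\qquad q=\frac{c+L_0\eta}{c-L_0\eta}.
\]
Then, for every closed convex symmetric set $\cC\subset C(S_T)$,
\[
\cI\bigl\{u-f\in\cC,\ \sup\nolimits_{S_T}|u-f|\le\eta\bigr\}\le q\,\cI\{w_\gamma\in\cC\}+C_{c,\eta}(1+\|k_0\|_{L^2}).
\]
\end{lemma}

\begin{proof}
A closed convex subset of the separable space $C(S_T)$ is a countable intersection of closed half-spaces. By the stochastic Fubini theorem, a half-space defined by a signed measure $\pi$ corresponds to the integrand $\phi=\int\Gamma_z\,\pi(\d z)\in L^2(S_T)$. So Theorem \ref{th:mart} applies to $X=w_g+\cG(gk)$ and $Y=w_\gamma$, for any such subset.

Let $\bar u$ be $u$ truncated to the interval $[f-\eta,f+\eta]$. Put $g=\sigma(\bar u)$ and $k=(b(\bar u)-k_0)/g$. Then $\gamma/q\le|g|\le\gamma$ and $\|k\|_{L^2}\le C_{c,\eta}(1+\|k_0\|_{L^2})$. Moreover,
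\[
f+X=G*u_0+\cG(b(\bar u))+w_{\sigma(\bar u)}.
\]
Let $\tau$ be the first time at which $\sup_x|u-f|=\eta$. Up to time $\tau$ we have $\bar u=u$, and hence $X=u-f$. On the event $\{\sup_{S_T}|X|\le\eta/2\}$, continuity therefore forces $\tau>T$, and so $X=u-f$ on all of $S_T$.

Apply Theorem \ref{th:mart}(1) to $\cC'=\cC\cap\{v:\sup|v|\le\eta/2\}$. By (G2),
\[
\cI\{w_\gamma\in\cC'\}\le\cI\{w_\gamma\in\cC\}+\cI\{\sup|w_\gamma|\le\eta/2\}.
\]
Since $w_\gamma$ vanishes at time $0$, (G3) bounds the last term by a constant $C_{c,\eta}$.
\end{proof}

\subsection{Linearization error}
Put
\[
\mathscr E(z,z')=u(z')-u(z)-\sigma(u(z))(w(z')-w(z)).
\]
The following lemma is a version of \cite[Proposition 4.10]{HL}. We include a short proof, which follows the method of \cite{FKM,HL}.

\begin{lemma}\label{lem:lin}
For $0<a<T$, almost surely, $\mathscr E(z,z')=O(\rho(z,z')^{9/8})$ uniformly in $z,z'\in[a,T]\times[0,L]$.
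\end{lemma}

\begin{proof}
By \eqref{G:L2}, $G*v$ is Lipschitz away from time $0$ for every $v\in L^2$. Restarting $u$ and $w$ at time $a/2$, we may therefore assume that $u_0$ is bounded. Then all moments of $u$ are bounded on $S_T$ \cite{Walsh}. By the Burkholder--Davis--Gundy (BDG) inequality and \eqref{G:bd}, $\|u(z)-u(z')\|_p\le C_p\rho(z,z')$ away from time $0$.

Let $z=(t,x)$, and let $r=\rho(z,z')$ be small. Put $\Phi=\Gamma_{z'}-\Gamma_z$, $W=W(z,r,1/r)$ and $\sigma_-=\sigma(u(t-r^3,x))$. The variable $\sigma_-$ is measurable at the initial time of $W$. Up to the increment of $G*u_0$, which is $O(r^2)$, the error $\mathscr E(z,z')$ equals
\begin{multline*}
\iint\Phi\,b(u)+\int_W\Phi\,(\sigma(u)-\sigma_-)\,\d\xi+(\sigma_--\sigma(u(z)))\int_W\Phi\,\d\xi\\
+\int_{W^c}\Phi\,\sigma(u)\,\d\xi-\sigma(u(z))\int_{W^c}\Phi\,\d\xi .
\end{multline*}
The window $W$ has $\rho$-diameter $O(r^{1/2})$ and area $O(r^4)$. We have $\|\Phi\|_{L^2}\lesssim r$, and $\|\Phi\1_{W^c}\|_{L^2}\lesssim r^{5/4}$ by Lemma \ref{lem:loc}. The BDG and Cauchy--Schwarz inequalities thus give $\|\mathscr E(z,z')\|_p\le C_pr^{5/4}$ for every $p\ge2$.

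For $r=2^{-n}$, take an $r^2$-net in the metric $\rho$ with $O(r^{-12})$ points. Use Chebyshev's inequality with a large $p$, and the Borel--Cantelli lemma. Almost surely, for large $n$, $|\mathscr E|\le r^{9/8}$ for all pairs of net points within distance $3r$. By Kolmogorov's criterion, $u$ and $w$ are $\rho$-H\"older of order $3/4$. So moving $z$ and $z'$ to the net changes $\mathscr E$ by $O(r^{3/2})$.
\end{proof}

\section{Proofs of the main results}\label{s:pf}

\subsection{Proofs of Theorems \ref{th:lil}, \ref{th:mc} and \ref{th:fast}}
By Lemma \ref{lem:lin}, $\mathscr E$ is negligible in each of the normalizations. Theorem \ref{th:lil} therefore follows from Proposition \ref{pr:w:lil}.

Similarly, Proposition \ref{pr:w:mc}(1) gives the second assertion of Theorem \ref{th:mc} and the upper bound in \eqref{mc}. For the lower bound in \eqref{mc}, apply that proposition on small rectangles $J\subset I$ that contain a maximum point of $|\sigma(u)|$.

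Lemma \ref{lem:lin} also shows that, a.s., $F(\theta)=I'\cap\{\Theta\ge\theta\}$ for all $\theta$. The set $I'$ is relatively open in $I$, so it contains a rectangle when it is nonempty. Hence Theorem \ref{th:fast} follows from Proposition \ref{pr:w:mc}. For the packing and Minkowski dimensions, note that if countably many sets cover a dense $G_\delta$ subset of a rectangle, then by Baire's theorem one of them is somewhere dense.\qed

\subsection{Proof of Theorem \ref{th:sb}}
Let $t_0>0$ and $T=t_0+r_0^4$. Take any sequences $r\le r_0$ and $\eps$ with $\eps/r\to0$, and put $B=B_\rho(z_0,r)$. Then $(B,\eps)$ is admissible and $\eps\to0$. Let $N=|B|\eps^{-6}$ and $E=\{\|u\|_{B,z_0}\le\eps\}$.

\emph{Upper bound.} We may assume that $m>0$. Let $t_1$ be the initial time of $B$, and let $y=u(t_1,x_0)$. Then $|\sigma(y)|\ge m$; in the Dirichlet boundary case this is because $y=0$. Condition on $\mathscr F_{t_1}$, so that $u(t_1,\cdot)$ and $y$ become non-random.

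For $t\ge t_1$, let $\bar u$ be $u$ truncated to $[y-2\eps,y+2\eps]$, and put
\[
g=\sigma(\bar u),\qquad k=\1_B\,(b(\bar u)-b(y))/g .
\]
On $E$ we have $\bar u=u$ in $B$. By the local property of stochastic integrals, a.s.\ on $E$,
\[
g(\xi+k)+b(y)=\cL(u-u(z_0))\in\cK(B^\circ,\eps).
\]
Apply Lemma \ref{lem:upper} with $\gamma_1=|\sigma(y)|-2L_0\eps\ge m-2L_0\eps$. We may take $q=1+O(\eps)$ and $D=O(\eps)$, with constants that do not depend on $y$. Since $\Psi(B^\circ,\cdot)$ is non-increasing, Lemma \ref{lem:Lambda} gives
\begin{equation}\label{upper}
\P(E\mid\mathscr F_{t_1})\le\exp\bigl(-(\Lambda m^6-o(1))N\bigr),
\end{equation}
uniformly over all profiles $u(t_1,\cdot)$ with $|\sigma(y)|\ge m$. Now take expectations.

\emph{Lower bound.} Suppose first that $u_0$ is regular and $\sigma\circ u_0$ has no zeros. Let $\cU$ be the component of $\{\sigma\ne0\}$ that contains the range of $u_0$. Either $\cU=\R$ or $\sigma$ vanishes at an endpoint of $\cU$, so $\inf_\cU|\sigma|=\inf_\R|\sigma|$. Under (D), we have $0\in\cU$. Fix $y\in\cU$, taking $y=0$ in the Dirichlet boundary case. It suffices to show that, for every $\eta>0$,
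\begin{equation}\label{lower}
\liminf N^{-1}\log\P\bigl(E\cap\{\sup\nolimits_B|u-y|\le2\eta\}\bigr)\ge-\Lambda\sigma(y)^6 .
\end{equation}

We first choose a profile $\varphi$ that satisfies the boundary condition. Under (D), take $\varphi\in C_c^\infty((0,L))$ with $0\le\varphi\le1$, and with $\varphi=1$ on $[x_0-r_0^2,x_0+r_0^2]$ if $0<x_0<L$. Under (N), take $\varphi=1$. Under (R), let $\chi$ be smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and take
\[
\varphi(x)=1-\alpha x\,\chi(\sqrt Nx)+\beta(L-x)\,\chi(\sqrt N(L-x)).
\]
In this last case $|\varphi-1|\lesssim N^{-1/2}$ and $|\varphi'|\lesssim1$. In all cases, therefore,
\[
\|\varphi''\|_{L^2}^2\lesssim\sqrt N,\qquad\osc_B(y\varphi)\lesssim N^{-1/2}\wedge r^2\le rN^{-1/4}=o(\eps),
\]
and $y\varphi\to y$ uniformly on $B$.

Choose $s\in(0,t_0-r_0^4)$ so small that $G*u_0$ takes values in $\cU$ on $S_s$. Let $\vartheta:[0,T]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ on $[s,T]$. Define
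\[
f=(1-\vartheta)\,G*u_0+\vartheta\,y\varphi,\qquad k_0=\vartheta'\,(y\varphi-G*u_0)-\tfrac12\vartheta\,y\varphi''.
\]
By Duhamel's formula, $f=G*u_0+\cG k_0$. We have $\|k_0\|_{L^2}^2=o(N)$ and $f=y\varphi$ on $B$. Far enough along the sequence, $f$ takes values in a fixed compact subset of $\cU$. So Lemma \ref{lem:lower} applies with a fixed $c>0$.

Let $\eta$ and $\delta$ be small, and take $\cC=\{v:\|v\|_{B,z_0}\le(1-\delta)\eps\}$. Eventually, the event in Lemma \ref{lem:lower} is contained in the event in \eqref{lower}, and $\gamma\le|\sigma(y)|+2L_0\eta$ on $B$. By Proposition \ref{pr:w:sb}, the left side of \eqref{lower} is at least
\[
-q^2\Lambda(|\sigma(y)|+2L_0\eta)^6(1-\delta)^{-6}.
\]
That left side is non-decreasing in $\eta$, and $q\to1$ as $\eta\to0$. Letting $\eta,\delta\to0$ proves \eqref{lower}.

If $\sigma$ has no zeros and $u_0$ is merely in $L^2$, apply this result to the regular function $u(s,\cdot)$ for a small $s>0$. For each $\delta>0$, it gives $\e^{(\Lambda m^6+\delta)N}\P(E\mid\mathscr F_s)\to\infty$ a.s. Fatou's lemma completes the lower bound.

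\emph{The case $t_0=0$.} The upper bound is \eqref{upper} with $t_1=0$. For the lower bound, choose $T$ so small that $G*u_0$ takes values in $\cU$ on $S_T$. Repeat the argument above with $f=G*u_0$, $k_0=0$ and $y=u_0(x_0)$; the bound $\osc_Bf=o(\eps)$ now holds by assumption.\qed

\subsection{Proof of Theorem \ref{th:tube}}
Partition $S_T$ into finitely many closed rectangles $R_j$ with disjoint interiors. Let $m_j$ and $M_j$ be the minimum and maximum of $|\sigma(f)|$ on $R_j$, and put $q_0=\max_jM_j/m_j$. Let $E=\{\sup_{S_T}|u-f|\le\eps\}$.

Let $\bar u$ be $u$ truncated to $[f-\eps,f+\eps]$, and put $g=\sigma(\bar u)$ and $k=b(\bar u)/g$. On $E$, we have $g(\xi+k)-k_0=\cL(u-f)\in\cK(R_j^\circ,\eps)$ for every $j$. Apply Lemma \ref{lem:upper} with $\gamma_j=m_j-L_0\eps$, $q=q_0+o(1)$ and $D=O(1)$. Together with Lemma \ref{lem:Lambda}, it gives
\[
\limsup_{\eps\to0}\eps^6\log\P(E)\le-q_0^{-2}\Lambda\sum_jm_j^6|R_j|.
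\]

For the converse, apply Lemma \ref{lem:lower} with $\cC=\{v:\sup|v|\le\eps\}$. Fix $z_j\in R_j$ and $\delta\in(0,1)$. By (G2),
\[
\P\{w_\gamma\in\cC\}\ge\prod_j\P\{\|w_\gamma\|_{R_j,z_j}\le(1-\delta)\eps\}\,\P\{|w_\gamma(z_j)|\le\delta\eps\}.
\]
The last factor is $\gtrsim\delta\eps$. Use Proposition \ref{pr:w:sb} on each $R_j$, and then let $\eta,\delta\to0$. This yields
\[
\liminf_{\eps\to0}\eps^6\log\P(E)\ge-\Lambda\sum_jM_j^6|R_j|.
\]
As the mesh of the partition tends to $0$, we have $q_0\to1$, and both sums converge to $\iint\sigma(f)^6$.\qed

\subsection{Proof of Theorem \ref{th:comp}}
Here $u-G*u_0=w_g$ with $g=\sigma(u)$. As in the first paragraph of the proof of Lemma \ref{lem:lower}, Theorem \ref{th:mart} applies to closed convex subsets of $C(S_T)$. Take $k=0$ and $q=M/m$. Use part (1) with $\gamma=M$, and part (2) with $\gamma=m$.\qed

\section{Proofs for the open KPZ equation}\label{s:kpz}

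\begin{proof}[Proof of Theorem \ref{th:kpz}]
On $[a,T]\times[0,1]$, the function $u=\e^h$ is a.s.\ bounded away from $0$ and $\rho$-H\"older of order $3/4$. By Taylor's formula and Lemma \ref{lem:lin},
\[
h(z')-h(z)=\frac{u(z')-u(z)}{u(z)}+O(\rho^{3/2})=w(z')-w(z)+O(\rho^{9/8}),
\]
uniformly in $z$ and $z'$. The first assertion now follows from Propositions \ref{pr:w:lil} and \ref{pr:w:mc}.

For \eqref{kpz:sb}, let $B$, $N$ and $t_1$ be as in the proof of Theorem \ref{th:sb}. Given $\mathscr F_{t_1}$, the field $\tilde u=u/u(t_1,x_0)$ solves the same linear equation after time $t_1$, and $\tilde u(t_1,x_0)=1$. If $\|h\|_{B,z_0}\le\eps$, then
\[
\|\tilde u\|_{B,z_0}\le\e^\eps(\e^\eps-1)=(1+o(1))\eps .
\]
Apply \eqref{upper} to $\tilde u$, with $y=m=1$. Since that bound is uniform in the profile, we obtain
\[
\P\{\|h\|_{B,z_0}\le\eps\}\le\exp(-(\Lambda-o(1))N).
\]

Conversely, let $0<\eta<\frac12$. If $\sup_B|u-1|\le2\eta$ and $\|u\|_{B,z_0}\le(1-2\eta)\eps$, then $\|h\|_{B,z_0}\le\eps$. Apply \eqref{lower} with $\cU=(0,\infty)$, $y=1$ and tolerance $(1-2\eta)\eps$. This gives
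\[
\liminf N^{-1}\log\P\{\|h\|_{B,z_0}\le\eps\}\ge-\Lambda(1-2\eta)^{-6}.
\]
Letting $\eta\to0$ completes the proof.
\end{proof}

\end{document}
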